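\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Sharp fluctuation inequalities for anisotropic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\pacs{05.40.-a}{Fluctuation phenomena, random processes, noise, and Brownian motion}
\pacs{05.70.Ln}{Non-equilibrium and irreversible thermodynamics}
\pacs{02.50.-r}{Probability theory, stochastic processes, and statistics}

\abstract{The anisotropic fluctuation relation compares the probabilities of global currents lying on a common ellipsoid [R.\ Villavicencio-Sanchez, R.~J.\ Harris and H.\ Touchette, EPL \textbf{105}, 30009 (2014)]. It assumes that rare currents are realized uniformly in space and time, and it is known to be only approximate. Here we drop both assumptions. From the full time-dependent variational problem of macroscopic fluctuation theory we derive a sharp inequality that replaces the relation in boundary-driven systems, for any density dependence of the diffusivity and mobility, and we find all cases in which the relation is exact. The derivation also proves the additivity principle, up to a convex envelope, for currents along the mean current in any dimension, including one. We apply the results to the zero-range process and to the Kipnis-Marchioro-Presutti process, whose rate function turns out not to depend on the transverse current.}

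\begin{document}

\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\maketitle

\section{Introduction}

The current carried by a small system between two reservoirs varies from one observation to the next. Its distribution can rarely be calculated, so properties that hold independently of microscopic details are of particular value. The best known is the \emph{Gallavotti-Cohen fluctuation relation}, which follows from time reversal and compares a current with its opposite~\cite{gallavotti1995,lebowitz1999}. Hurtado \textit{et al.}~\cite{hurtado2011} proposed an \emph{isometric fluctuation relation} (IFR) comparing currents in different directions, and Villavicencio-Sanchez, Harris and Touchette~\cite{vht2014} extended it to anisotropic media. Let the probability of a global current $\mb{J}$, averaged over a time $t$ and a volume $L^d$, decay as $\exp[-tL^d\hat e(\mb{J})]$. Their \emph{anisotropic fluctuation relation} (AFR) then reads
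\begin{equation}
\hat e(\mb{J})-\hat e(\mb{J}')=\mb{E}\cdot(\mb{J}'-\mb{J})
\label{afr}
\end{equation}
for currents on the same ellipsoid,
\begin{equation}
\mb{J}^T\Lambda\mb{J}=\mb{J}'^T\Lambda\mb{J}'=R^2 .
\label{ell}
\end{equation}
Here $\mb{E}$ is the thermodynamic force applied by the reservoirs and $\Lambda$ is a matrix describing the anisotropy. A relation of this form has been tested experimentally on a self-propelled rod~\cite{kumar2015}.

Deviations from (\ref{afr}) were already found in~\cite{vht2014} for the zero-range process (ZRP), and were later traced to the spatial structure of the optimal current~\cite{vh2016,pgh2016,tizon2017}. The most complete description so far is the \emph{weak additivity principle} of P\'erez-Espigares, Garrido and Hurtado~\cite{pgh2016}, reviewed in~\cite{hurtado2025}. They conjectured that optimal profiles are stationary and vary only along the gradient, and showed that, among such profiles, a non-uniform transverse current costs less than a uniform one.

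Trial profiles, however, bound a rate function only from above. Stationarity, which is the \emph{additivity principle} of Bodineau and Derrida~\cite{bodineau2004}, is known to hold if the diffusivity $D$ and mobility $\sigma$ satisfy $D\sigma''\le D'\sigma'$~\cite{bertini2006}. This covers the ZRP but not the Kipnis-Marchioro-Presutti (KMP) process~\cite{kmp1982} on which the IFR was first tested. For open systems outside this class the evidence comes from simulations and local stability analyses~\cite{hurtado2009,shpielberg2016,shpielberg2017,baek2017}, and the conditions for additivity were recently described as still unknown~\cite{bodineau2026}. On a ring the principle can fail even after taking a convex envelope~\cite{bertini2006}.

The aim of this paper is to find what replaces the AFR when nothing is assumed about the optimal profiles. We obtain an inequality, valid for any density dependence of the transport coefficients, that gives the exact size of the largest violation of (\ref{afr}) on each ellipsoid. We then characterize the systems and ellipsoids for which the violation vanishes. The main step is a lower bound on the cost of every space- and time-dependent path, which we construct from a geodesic distance. Finally, we solve the ZRP and the KMP process for currents in arbitrary directions.

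\section{Hydrodynamic formalism and AFR}

We keep the geometry of~\cite{vht2014}: a unit cube with reservoirs of densities $\rho_L\ge\rho_R$ at $x=0$ and $x=1$, periodic in the other $d-1$ directions, with no bulk field. The mobility and diffusivity matrices are
\begin{equation}
\sigma=f(\rho)\Lambda^{-1},\qquad D=g(\rho)\Lambda^{-1}.
\label{coeff}
\end{equation}
They contain the same constant matrix because local detailed balance implies the Einstein relation. We require only that $f$ and $g$ be smooth and positive on an open interval of allowed densities containing $\rho_L$ and $\rho_R$. The matrix $\Lambda$ is symmetric and positive definite, not necessarily diagonal, and normalized by $(\Lambda^{-1})_{11}=1$.

Macroscopic fluctuation theory gives the rate function, for $L\to\infty$ followed by $t\to\infty$, as~\cite{bertini2006}
\begin{equation}
\hat e(\mb{J})=\inf\tfrac14\av{(\mb{j}+D\nabla\rho)^T\sigma^{-1}(\mb{j}+D\nabla\rho)},
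\label{mft}
\end{equation}
where $\av{\cdot}$ denotes the average over space and over time $\tau\in[0,t]$. The infimum runs over all $t$ and all paths that obey the boundary conditions together with
\begin{equation}
\partial_\tau\rho=-\nabla\cdot\mb{j},\quad \av{\mb{j}}=\mb{J},\quad \rho(\mb{r},t)=\rho(\mb{r},0).
\label{paths}
\end{equation}
We take $\rho$ Lipschitz and $\mb{j}$ bounded, with no bounds common to all paths. The last condition in (\ref{paths}) is that of~\cite{bertini2006}. It excludes a steady accumulation of mass, a regime that is also left aside in~\cite{vht2014}. The function $\hat e$ is finite, and it is convex because paths can be run one after another~\cite{bertini2006}. All our results are statements about the variational problem (\ref{mft}).

The AFR follows from (\ref{mft}) if the optimal profiles are independent of time and the optimal current is independent of position. These are assumptions (\emph{iii}) and (\emph{iv}) of~\cite{vht2014}, and we use neither.

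It is convenient to absorb $\Lambda$ into the coordinates. Let $\mb{e}_1$ be the unit vector along $x$, and choose an orthogonal matrix $O$ whose first row is the unit vector $\mb{e}_1^T\Lambda^{-1/2}$. Applying $O\Lambda^{1/2}$ to positions and currents leaves $x$, the component $J_1$ and the continuity equation unchanged, and replaces $\Lambda$ by the identity. The cross-section becomes another flat torus, whose shape will play no role. We work in these coordinates, in which $R=|\mb{J}|$. A current is called \emph{parallel} if it is along $\pm\mb{e}_1$ and \emph{transverse} if $J_1=0$. In the original coordinates, parallel currents are along $\pm\Lambda^{-1}\mb{e}_1$, the axis of the mean current.

We also replace the density by half the chemical potential,
\begin{equation}
u=\frac12\int^\rho\frac{g}{f}\,d\rho ,
\end{equation}
and regard $f$ as a function of $u$. The field is then $\mb{E}=E\mb{e}_1$ with $E=u_L-u_R$, and the integrand of (\ref{mft}), including its factor $1/4$, becomes $|\mb{j}|^2/(4f)+f|\nabla u|^2+\mb{j}\cdot\nabla u$.

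\section{Variational bounds}

Our starting point is a consequence of mass conservation. Let $G(x,u)$ be any locally Lipschitz function and put $[G]=G(1,u_R)-G(0,u_L)$. Throughout, $\nabla G$ means the full spatial gradient of $G(x,u(\mb{r},\tau))$. The function $\tilde G=G-G(0,u_L)-x[G]$ vanishes at both reservoirs, so that
\begin{equation}
\av{\mb{j}\cdot\nabla\tilde G}=\av{\tilde G\,\partial_\tau\rho}
=\av{\partial_\tau\!\int^{\rho}\!\tilde G(x,u(\rho'))\,d\rho'}=0 .
\end{equation}
Every path therefore satisfies
\begin{equation}
\av{\mb{j}\cdot\nabla G}=[G]\,J_1 .
\label{null}
\end{equation}

The choice $G=u$ gives $\hat e(\mb{J})=\Phi(\mb{J})-\mb{E}\cdot\mb{J}$, where
\begin{equation}
\Phi(\mb{J})=\inf\av{\frac{|\mb{j}|^2}{4f}+f|\nabla u|^2}.
\label{Phi}
\end{equation}
Time reversal shows that $\Phi$ is even, which is the Gallavotti-Cohen relation. The AFR is the stronger claim that $\Phi$ depends only on $R$. We study $\Phi$ through its Legendre transform
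\begin{equation}
\mu(\mb{\nu})=\sup_{\text{paths}}\av{\mb{\nu}\cdot\mb{j}-\frac{|\mb{j}|^2}{4f}-f|\nabla u|^2},
\label{mu}
\end{equation}
where $\av{\mb{j}}$ is now free. The scaled cumulant generating function (SCGF) of~\cite{vht2014} is $e(\mb{\lambda})=-\mu(\mb{E}-\mb{\lambda})$. We write $\mb{\nu}=\nu_1\mb{e}_1+\mb{k}$ with $\mb{k}$ transverse, and set $\nu=|\mb{\nu}|$, $\nu_1=\nu\cos\theta$ and $k=|\mb{k}|=\nu\sin\theta$.

A lower bound on $\mu$ comes from stationary profiles $u(x)$ joining $u_L$ to $u_R$. For such a profile define
\begin{equation}
K=\int_0^1\! fu'^2dx,\quad M=\int_0^1\! f\,dx,\quad \frac1H=\int_0^1\!\frac{dx}{f}.
\end{equation}
Thus $M$ and $H\le M$ are the arithmetic and harmonic means of the mobility. By the Cauchy-Schwarz inequality, the least possible value of $K$ is $K_0=(\int_{u_R}^{u_L}\!\sqrt f\,du)^2$. Inserting the divergence-free current $\mb{j}=2H\nu_1\mb{e}_1+2f\mb{k}$ of~\cite{pgh2016} into (\ref{mu}), we get
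\begin{equation}
\mu(\mb{\nu})\ge\sup_{u(x)}\left(H\nu_1^2+Mk^2-K\right).
\label{lower}
\end{equation}
The weak additivity principle, up to a convex envelope, is the conjecture that this is an equality. On the two axes the right-hand side reduces to
\begin{equation}
\begin{split}
\mu_\parallel(\nu)&=\sup_{u(x)}\,(H\nu^2-K),\\
\mu_\perp(\nu)&=\sup_{u(x)}\,(M\nu^2-K).
\end{split}
\label{axes}
\end{equation}

An upper bound comes from using (\ref{null}) with a non-linear $G$. If $[G]=\nu_1$, then $\av{\mb{\nu}\cdot\mb{j}}=\av{\mb{j}\cdot(\nabla G+\mb{k})}$. At each point,
\begin{equation}
\mb{j}\cdot(\nabla G+\mb{k})-\frac{|\mb{j}|^2}{4f}\le f|\nabla G+\mb{k}|^2 ,
\label{square}
\end{equation}
with equality for $\mb{j}=2f(\nabla G+\mb{k})$. The cross term on the right averages to zero by periodicity, since $f\,\mb{k}\cdot\nabla G=\mb{k}\cdot\nabla(fG-\int^uG\,\partial_uf\,du)$. Hence
\begin{equation}
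\mu(\mb{\nu})\le\sup_{u(\mb{r})}\av{f\left(|\nabla G|^2+k^2-|\nabla u|^2\right)}
\label{upper}
\end{equation}
for every $G$ with $[G]=\nu_1$. Time and current have both dropped out of this bound.

This is an instance of the classical method of null Lagrangians, or calibrations~\cite{giaquinta1996}, which has been used in a similar spirit to prove the radial symmetry of energy-minimizing maps~\cite{iwaniec2012}. The task is to find a $G$ for which (\ref{upper}) meets (\ref{lower}).

\section{Anisotropic fluctuation inequality}

We now construct, for every $\nu\ge0$ with $\mu_\parallel(\nu)<\infty$, a function $G_\nu$ such that
\begin{equation}
[G_\nu]=\nu,\quad \av{f\left(|\nabla G_\nu|^2-|\nabla u|^2\right)}\le\mu_\parallel(\nu)
\label{goal}
\end{equation}
for all $u(\mb{r})$. The ranges $\nu\le E$ and $\nu>E$ need different constructions.

Consider $\nu\le E$ first. If $E=0$ we take $G_0=0$, so let $E>0$. For later use we keep $k$ general. Given constants $q$, $c$ and $B$, set
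\begin{equation}
\Pi=\sqrt{q^2+cf-k^2f^2},\qquad \gamma=\frac{Bf-q}{\Pi}.
\end{equation}
Suppose that $\Pi>0$ and $\gamma^2\le1$ at \emph{all} allowed densities, and that
\begin{equation}
\int_{u_R}^{u_L}\frac{f\,du}{\Pi}=1,\qquad \int_{u_R}^{u_L}\frac{q\,du}{\Pi}=\nu_1 .
\label{param}
\end{equation}
The solution of $fu'=-\Pi$, which is the monotonic profile of~\cite{bodineau2004,pgh2016}, then joins the two reservoirs. It has $q/H=\nu_1$ and $K=q^2/H+c-k^2M$, so it gives the value $2k^2M-c$ in (\ref{lower}).

In (\ref{upper}) we take $G=Bx+\int^u\gamma\,du$, for which $[G]=\nu_1$ by (\ref{param}). Expanding both sides shows that
\begin{multline}
f\left(|\nabla G|^2+k^2-|\nabla u|^2\right)=c+2qB+2(\Pi+q\gamma)\,\partial_xu\\
-f(1-\gamma^2)\left|\nabla u+\frac{\Pi}{f}\mb{e}_1\right|^2 .
\end{multline}
The last term is not positive. Since $\Pi+q\gamma=f(c+qB-k^2f)/\Pi$ depends only on $u$, the term in $\partial_xu$ averages to $-2(c+qB-k^2M)$ for every $u(\mb{r})$, where $M$ still refers to the monotonic profile. The two bounds therefore coincide:
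\begin{equation}
\mu(\mb{\nu})=2k^2\int_{u_R}^{u_L}\frac{f^2du}{\Pi}-c .
\label{exact}
\end{equation}

For $k=B=0$ and $q,c\ge0$ not both zero, the conditions $\Pi>0$ and $\gamma^2\le1$ hold whatever $f$ is. Write $(q,\sqrt c)=s(\sin\phi,\cos\phi)$. The first equation in (\ref{param}) fixes $s$, and the second gives a $\nu_1$ that moves continuously from $0$ to $E$ as $\phi$ goes from $0$ to $\pi/2$. This establishes (\ref{goal}) for $\nu\le E$.

Now let $\nu>E$. The steady profile, which has $fu'$ constant, satisfies $K=HE^2$, so $\mu_\parallel(\nu)>0$. The optimal profile need no longer be monotonic or unique, and we avoid solving for it. For $m>0$ we equip the strip of points $(x,u)$ with the metric
\begin{equation}
d\ell^2=du^2+\frac{m}{f(u)}\,dx^2 .
\label{metric}
\end{equation}
Let $G(x,u)$ be the distance from $(0,u_L)$, that is, the infimum of the lengths of curves joining it to $(x,u)$. Put $\ell(m)=G(1,u_R)=[G]$. By the triangle inequality $G$ is locally Lipschitz, and almost everywhere $(\mb{v}\cdot\nabla G)^2\le(\mb{v}\cdot\nabla u)^2+mv_1^2/f$ for all unit vectors $\mb{v}$. Choosing $\mb{v}$ along $\nabla G$ gives
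\begin{equation}
f\left(|\nabla G|^2-|\nabla u|^2\right)\le m .
\label{eikonal}
\end{equation}

To estimate $\ell(m)$, take any curve $(x(s),u(s))$ from $(0,u_L)$ to $(1,u_R)$, run at constant speed for $0\le s\le1$. Put $h=\int_0^1f\,ds$ and regard $u(s)$ as a stationary profile in the new position variable $X(s)=h^{-1}\int_0^sf\,ds'$. This profile has $H=h$ and $K=h\int_0^1\dot u^2ds$. The Cauchy-Schwarz inequality gives $\int_0^1(\dot x^2/f)\,ds\ge1/h$, so the squared length of the curve is
\begin{equation}
\int_0^1\left(\dot u^2+\frac{m\dot x^2}{f}\right)ds\ge\frac{K+m}{H}.
\label{length}
\end{equation}
If $m\ge\mu_\parallel(\nu)$, the right-hand side is at least $\nu^2$ by (\ref{axes}), and hence $\ell(m)\ge\nu$. We take $m=\mu_\parallel(\nu)$ and $G_\nu=\nu G/\ell(m)$. Multiplying $G$ by a factor between zero and one preserves (\ref{eikonal}), so (\ref{goal}) holds for $\nu>E$ as well.

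Conversely, if $\nu\le\ell(m)$, then $\nu G/\ell(m)$ can be used in (\ref{upper}) to give $\mu_\parallel(\nu)\le\mu(\nu\mb{e}_1)\le m$. Thus, for $m>0$,
\begin{equation}
\mu_\parallel(\nu)\le m\quad\Longleftrightarrow\quad\nu\le\ell(m),
\label{inverse}
\end{equation}
so that $\mu_\parallel$ is found by inverting a geodesic distance.

For a general direction we insert $G=G_\nu\cos\theta$ into (\ref{upper}). The integrand splits as
\begin{equation*}
f\left(|\nabla G_\nu|^2-|\nabla u|^2\right)\cos^2\theta+f\left(\nu^2-|\nabla u|^2\right)\sin^2\theta .
\end{equation*}
The first part is controlled by (\ref{goal}). In the second we drop the transverse derivatives and apply the definition of $\mu_\perp$ on each line parallel to the $x$-axis. Using also (\ref{lower}) and $H\le M$, we obtain
\begin{equation}
\mu_\parallel(\nu)\le\mu(\mb{\nu})\le\mu_\parallel(\nu)\cos^2\theta+\mu_\perp(\nu)\sin^2\theta .
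\label{main}
\end{equation}
Here $0\times\infty=0$, and all three members are infinite when $\mu_\parallel$ is. By (\ref{lower}), the upper bound is attained at $\theta=0$, $\pi/2$ and $\pi$.

To return to currents, define $\Phi_\parallel(R)=\sup_{\nu\ge0}[\nu R-\mu_\parallel(\nu)]$, and $\Phi_\perp$ likewise. These are the convex envelopes in $R$ of
\begin{equation}
\inf_{u(x)}\left(\frac{R^2}{4H}+K\right)\quad\text{and}\quad\inf_{u(x)}\left(\frac{R^2}{4M}+K\right).
\label{static}
\end{equation}
Since $\mu_\parallel\le\mu\le\mu_\perp$ and $\Phi$ is finite and convex,
\begin{equation}
\Phi_\perp(R)\le\hat e(\mb{J})+\mb{E}\cdot\mb{J}\le\Phi_\parallel(R).
\label{sandwich}
\end{equation}
Parallel currents attain the upper bound, as is seen by restricting the Legendre transform to $\mb{k}=0$, where $\mu=\mu_\parallel$. Transverse currents attain the lower bound, because (\ref{lower}) gives $\mu(\mb{\nu})\ge\mu_\perp(k)$. Any two currents on the ellipsoid (\ref{ell}) therefore satisfy
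\begin{equation}
\left|\hat e(\mb{J})-\hat e(\mb{J}')-\mb{E}\cdot(\mb{J}'-\mb{J})\right|\le\Delta(R),
\label{afi}
\end{equation}
where $\Delta=\Phi_\parallel-\Phi_\perp$, with equality when one current is parallel and the other transverse.

Equations (\ref{main}), (\ref{sandwich}) and (\ref{afi}) are our main result, which we call the \emph{anisotropic fluctuation inequality}. They hold for every system of the form (\ref{coeff}) and reduce the largest violation of the AFR to the two one-dimensional problems (\ref{static}). The violation also has a definite sign: if the AFR is used to infer the probability of an oblique current from that of a parallel one, it can only underestimate it.

The equality for parallel currents is \emph{the additivity principle, up to a convex envelope, for arbitrary $f$ and $g$}, and its derivation applies also for $d=1$. The envelope cannot be omitted~\cite{bertini2006}. It describes paths that divide their time between two stationary profiles, and no other dependence on time or on the transverse coordinates does better. Transitions between stationary profiles~\cite{baek2017} are compatible with this. By contrast, a time-dependent instability, as reported numerically in~\cite{shpielberg2017}, can only affect a stationary branch that is not the global optimum of (\ref{axes}).

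\section{Validity of the AFR}

For $d\ge2$, the AFR holds on a whole ellipsoid precisely when $\Delta(R)=0$. We now determine when this happens for $R>0$.

Suppose first that $f$ takes a constant value $f_0$ on $[\rho_R,\rho_L]$, which is automatic in equilibrium. Define
\begin{equation}
\nu_c^2=\inf_{u(x):\,M>f_0}\frac{K-K_0}{M-f_0},
\label{nuc}
\end{equation}
with $\nu_c=\infty$ if no profile has $M>f_0$. The linear profile $u(x)$ has $H=M=f_0$ and $K=K_0$. Hence $\mu_\perp\ge\mu_\parallel\ge f_0\nu^2-K_0$, with equality throughout for $\nu\le\nu_c$. For $R\le2f_0\nu_c$ both Legendre transforms then equal $R^2/(4f_0)+K_0$, and $\Delta(R)=0$.

For the converse, let $f$ be arbitrary and suppose that $\Delta(R)=0$. Let $\nu\ge0$ be the slope of a supporting line of $\Phi_\perp$ at $R$. Then $\mu_\perp(\nu)=\nu R-\Phi_\parallel(R)\le\mu_\parallel(\nu)$. It follows that $\mu_\parallel(\nu)=\mu_\perp(\nu)<\infty$, and that $\mu_\parallel$ has a supporting line of slope $R$ at $\nu$. Because $\int_0^1(f-H)^2f^{-1}dx=M-H$, the Cauchy-Schwarz inequality gives, for every profile,
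\begin{equation}
\left(\int_0^1|f-H|\,|u'|\,dx\right)^2\le(M-H)K,
\label{cs}
\end{equation}
and similarly $(\int_0^1|u'|\,dx)^2\le K/H$.

We first show that profiles with large $H$ are far from optimal. Fix an allowed interval $|u-u_L|\le\delta$ and let $f_\delta$ be the maximum of $f$ on it. A profile with $H\ge2f_\delta$ must leave this interval, and $|f-H|\ge H/2$ until it does. Hence $(M-H)K\ge\delta^2H^2/4$, and the ratio $y=K/H$ is at least $\delta^2$. Combining this with $K\ge M\nu^2-\mu_\perp(\nu)$ gives
\begin{equation}
y\ge\nu^2+\frac{\nu^2\delta^2}{4y}-\frac{\mu_\perp(\nu)}{H}.
\end{equation}
There is thus an $\eta>0$ such that $y\ge\nu^2+\eta$ for all sufficiently large $H$. For $\nu=0$ this follows from $y\ge\delta^2$.

Now take $\nu_n\downarrow\nu$, and profiles $u_n$ that attain $\mu_\parallel(\nu_n)$ to within $(\nu_n-\nu)^2$. By the preceding estimate, $\mu_\parallel(\nu_n)$ is finite for large $n$ and $H_n$ is bounded, and therefore so is $K_n$. The supporting line gives $R(\nu_n-\nu)\le H_n(\nu_n^2-\nu^2)+(\nu_n-\nu)^2$, so that
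\begin{equation}
R\le2\nu\liminf_{n\to\infty}H_n .
\label{slope}
\end{equation}
In particular $\nu>0$. Moreover, $H_n\nu^2-K_n$ tends to $\mu_\parallel(\nu)=\mu_\perp(\nu)$, which is at least $M_n\nu^2-K_n$. Thus $M_n-H_n\to0$, and the integral in (\ref{cs}) tends to zero.

Each profile starts at $u_L$ and passes through a point where $f=H_n$. If $H_n$ stayed away from $f_0=f(u_L)$ along a subsequence, the profiles would have to leave a fixed neighbourhood of $u_L$ on which $|f-H_n|$ is bounded below, and the integral could not tend to zero. So $H_n\to f_0$. Since each profile also sweeps $[u_R,u_L]$, we find $\int_{u_R}^{u_L}|f-f_0|\,du=0$. Finally, $\mu_\perp(\nu)=\lim(H_n\nu^2-K_n)\le f_0\nu^2-K_0$ means that $\nu\le\nu_c$, and (\ref{slope}) gives $R\le2f_0\nu_c$.

We conclude that \emph{the AFR holds on the ellipsoid of radius $R>0$ if and only if the mobility is constant on $[\rho_R,\rho_L]$ and $R\le2f_0\nu_c$}. The same applies to the IFR. If the mobility varies between the reservoir densities, the relation fails on every ellipsoid, however small. It also fails on every ellipsoid in equilibrium when $f'(\rho_L)\ne0$, since the profiles $u_L\pm\epsilon\sin\pi x$ with $\epsilon\to0$ then give $\nu_c=0$.

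The AFR holds for \emph{all} currents exactly when $\nu_c=\infty$, that is, when $f$ equals its global maximum throughout $[\rho_R,\rho_L]$. Examples are the symmetric exclusion process at half filling and Ginzburg-Landau models with constant mobility and arbitrary diffusivity.

\section{Oblique currents}

Between the axes, (\ref{main}) gives only bounds. When $E>0$ and $f_*=\sup f$ is finite, as in exclusion processes, we can do better by using (\ref{exact}) with $k\ne0$. The inequality $(Bf-q)^2<q^2+cf-k^2f^2$ is equivalent to $(B^2+k^2)f<c+2qB$. With $B=q/f_*$ it holds at all densities provided that
\begin{equation}
q^2+cf_*-k^2f_*^2>0 .
\label{region}
\end{equation}
Equations (\ref{param}) and (\ref{exact}) then give the exact SCGF.

Condition (\ref{region}) is open, and it holds on the segment $k=0$, $|\nu_1|\le E$, where $c\ge0$ and $(q,c)\ne(0,0)$. On this segment the Jacobian of the two integrals (\ref{param}) with respect to $(q,c)$ is
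\begin{equation}
\frac{c}{2}\int\frac{f\,du}{\Pi^3}\int\frac{f^2du}{\Pi^3}+\frac{q^2}{2}\left(\int\frac{f\,du}{\Pi^3}\right)^2>0 .
\end{equation}
By the implicit function theorem, (\ref{exact}) holds and is analytic on a $d$-dimensional neighbourhood of the segment. This neighbourhood contains $\mb{\lambda}=0$. The weak additivity principle therefore gives all cumulants of the vector current, defined as derivatives of the SCGF, for any bounded mobility.

If $f_*$ is attained in $[\rho_R,\rho_L]$, the solution covers every $\mb{\nu}$. To see this, fix $q$ and $k$ and lower $c$ from infinity to the boundary of (\ref{region}). The first integral in (\ref{param}) increases from zero to infinity, because $\Pi^2$ acquires a zero of at least second order. This fixes $c$ as a continuous function of $q$ and $k$. Since $H$ lies between the extreme values of $f$ on $[\rho_R,\rho_L]$, $\nu_1=q/H$ then takes every real value as $q$ varies.

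\section{Zero-range process}

The ZRP has $f=z(\rho)$ and $g=z'(\rho)$, where $z=e^{2u}$ is the fugacity. For the 2-$d$ model of~\cite{vht2014} with hopping rates $p_x=1$ and $p_y$, our variables are $\nu_1=E-\lambda_x$ and $k=\sqrt{p_y}\,|\lambda_y|$. Stationarity is already known for this model, and its SCGF was evaluated numerically in~\cite{vht2014,vh2016,pgh2016}. The bound (\ref{upper}) gives it in closed form.

For $k<\pi$, let $a(x)$ and $b(x)$ solve $a''=-k^2a$ and $b''=-k^2b$, with $a(0)=b(0)=\sqrt{z_L}$, $a(1)=\sqrt{z_R}\,e^{\nu_1}$ and $b(1)=\sqrt{z_R}\,e^{-\nu_1}$. Both are positive, and they are continuum versions of the modified fugacities of~\cite{vh2016}. The function $G=\log a-u$ has $[G]=\nu_1$ and
\begin{equation}
z\left(|\nabla G|^2+k^2-|\nabla u|^2\right)=-\partial_x(za'/a),
\end{equation}
whose average is fixed by the boundary values. For the profile $z=ab$, the current that saturates (\ref{square}) is $(a'b-ab')\mb{e}_1+2ab\,\mb{k}$. It is divergence-free, so the bound is attained:
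\begin{equation}
\mu(\mb{\nu})=\frac{k}{\sin k}\left[2\sqrt{z_Lz_R}\cosh\nu_1-(z_L+z_R)\cos k\right].
\label{zrp}
\end{equation}
If the fugacity is bounded, this holds as long as $ab$ stays below the condensation threshold.

Expanding (\ref{zrp}) for small $\nu$ gives
\begin{equation}
\mu(\mb{\nu})-\mu_\parallel(\nu)=\tfrac13\left(\sqrt{z_L}-\sqrt{z_R}\right)^2\nu^2\sin^2\theta+O(\nu^4).
\end{equation}
The upper bound in (\ref{main}) is thus saturated at every angle to this order. In equilibrium the gap opens only at sixth order, $\mu_\perp-\mu_\parallel=z_L\nu^6/180+O(\nu^8)$. These expansions account for the good agreement with the AFR seen in~\cite{vht2014} at small currents, near the field axis and close to equilibrium.

\section{KMP process}

The KMP process has $f=\rho^2$ and $g=1$ in suitable time units. With $\beta=-u=1/(2\rho)$, the metric (\ref{metric}) becomes $d\beta^2+4m\beta^2dx^2$. This is the Euclidean metric in polar coordinates, with radius $\beta$ and angle $2\sqrt m\,x$. For $E<\nu<\beta_L+\beta_R$, (\ref{inverse}) therefore reduces to the law of cosines,
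\begin{equation}
\nu^2=\beta_L^2+\beta_R^2-2\beta_L\beta_R\cos\left(2\sqrt{\mu_\parallel}\right).
\end{equation}
This is the SCGF previously obtained by assuming additivity~\cite{hurtado2009,imparato2009}, which (\ref{main}) shows to be the global optimum over all paths.

Transverse currents behave very differently. Here $K=\frac14\int_0^1(\rho'/\rho)^2dx$. If a fixed density profile is multiplied by $e^{A\sin\pi x}$, then $K$ grows as $A^2$ while $M$ grows exponentially in $A$. By (\ref{lower}), $\mu(\mb{\nu})$ is infinite whenever $k\ne0$. Only $k=0$ contributes to the Legendre transform, and there $\mu=\mu_\parallel$. For every current, therefore,
\begin{equation}
\hat e(\mb{J})=\Phi_\parallel(|J_1|)-EJ_1 .
\label{kmp}
\end{equation}

The rate function is thus constant on planes of fixed $J_1$: an additional transverse current carries no cost proportional to $t$. The system produces it by spending a vanishing fraction of its time with a very hot bulk. The finite SCGFs computed at $k\ne0$ in~\cite{hurtado2011,pgh2016} cannot then be global optima of (\ref{mu}), although they may well describe simulations that do not sample such excursions. The mechanism needs only smooth profiles, unlike the pathological finite-time trajectories found by Heydecker on the torus~\cite{heydecker2026}.

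\section{Conclusion}

We have replaced the AFR by a sharp inequality that follows from macroscopic fluctuation theory with no assumption on the optimal path, and we have found all the ellipsoids on which the original relation is exact. The argument determines the rate function for all parallel and all transverse currents, and so settles the additivity principle for boundary-driven systems of the form (\ref{coeff}). Because the inequality fixes the sign of the error, it can be tested from the same data as the AFR, without knowledge of $f$ or $g$.

For a general mobility we have obtained only bounds at large oblique currents, and it remains open whether (\ref{lower}) can be strict there. We have also not treated bulk fields or condensation. The identity (\ref{null}) uses nothing but mass conservation and the reservoir densities, so it may be useful for some of these problems too.

\begin{thebibliography}{99}

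\bibitem{gallavotti1995}
Gallavotti G. and Cohen E. G. D., \textit{Phys. Rev. Lett.}, \textbf{74} (1995) 2694.

\bibitem{lebowitz1999}
Lebowitz J. L. and Spohn H., \textit{J. Stat. Phys.}, \textbf{95} (1999) 333.

\bibitem{hurtado2011}
Hurtado P. I., P\'erez-Espigares C., del Pozo J. J. and Garrido P. L., \textit{Proc. Natl. Acad. Sci. U.S.A.}, \textbf{108} (2011) 7704.

\bibitem{vht2014}
Villavicencio-Sanchez R., Harris R. J. and Touchette H., \textit{EPL}, \textbf{105} (2014) 30009; arXiv:1308.2595.

\bibitem{kumar2015}
Kumar N., Soni H., Ramaswamy S. and Sood A. K., \textit{Phys. Rev. E}, \textbf{91} (2015) 030102(R).

\bibitem{vh2016}
Villavicencio-Sanchez R. and Harris R. J., \textit{Phys. Rev. E}, \textbf{93} (2016) 032134; arXiv:1508.07945.

\bibitem{pgh2016}
P\'erez-Espigares C., Garrido P. L. and Hurtado P. I., \textit{Phys. Rev. E}, \textbf{93} (2016) 040103(R); arXiv:1511.08373.

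\bibitem{tizon2017}
Tiz\'on-Escamilla N., Hurtado P. I. and Garrido P. L., \textit{Phys. Rev. E}, \textbf{95} (2017) 032119.

\bibitem{hurtado2025}
Hurtado P. I., \textit{Optimal paths and dynamical symmetry breaking in the current fluctuations of driven diffusive media}, arXiv:2501.09629 (2025).

\bibitem{bodineau2004}
Bodineau T. and Derrida B., \textit{Phys. Rev. Lett.}, \textbf{92} (2004) 180601.

\bibitem{bertini2006}
Bertini L., De Sole A., Gabrielli D., Jona-Lasinio G. and Landim C., \textit{J. Stat. Phys.}, \textbf{123} (2006) 237.

\bibitem{kmp1982}
Kipnis C., Marchioro C. and Presutti E., \textit{J. Stat. Phys.}, \textbf{27} (1982) 65.

\bibitem{hurtado2009}
Hurtado P. I. and Garrido P. L., \textit{Phys. Rev. Lett.}, \textbf{102} (2009) 250601.

\bibitem{shpielberg2016}
Shpielberg O. and Akkermans E., \textit{Phys. Rev. Lett.}, \textbf{116} (2016) 240603.

\bibitem{shpielberg2017}
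Shpielberg O., Don Y. and Akkermans E., \textit{Phys. Rev. E}, \textbf{95} (2017) 032137; arXiv:1612.07605.

\bibitem{baek2017}
Baek Y., Kafri Y. and Lecomte V., \textit{Phys. Rev. Lett.}, \textbf{118} (2017) 030604.

\bibitem{bodineau2026}
Bodineau T. and Derrida B., \textit{System driven out-of equilibrium by weak contacts with reservoirs}, arXiv:2605.01900 (2026).

\bibitem{giaquinta1996}
Giaquinta M. and Hildebrandt S., \textit{Calculus of Variations I} (Springer, Berlin) 1996.

\bibitem{iwaniec2012}
Iwaniec T. and Onninen J., \textit{Mem. Am. Math. Soc.}, \textbf{218} (2012) No.~1023.

\bibitem{imparato2009}
Imparato A., Lecomte V. and van Wijland F., \textit{Phys. Rev. E}, \textbf{80} (2009) 011131.

\bibitem{heydecker2026}
Heydecker D., \textit{Pathological large deviations of the KMP process in dimension $d\ge2$}, arXiv:2605.26652 (2026).

\end{thebibliography}

\end{document}
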